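\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{\textbf{Remark}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{Z}}}
\newcommand{\ZG}{\mathbb{Z}[\mathrm{i}]}

\begin{document}
\title{Computation Replication for Cooperative Transmission with Distributed CSIT: A Square-Root Law for the Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the distributed broadcast channel, $K$ transmitters share the messages of $K$ users, but each transmitter acts on its own channel estimate. When all estimates are weak, the sum degrees of freedom (DoF) are known to equal those of a centralized transmitter holding the best estimate. The DoF with accurate estimates have remained open. If one transmitter knows the channel and the others have only finite precision, the known bounds are $2$ and $K$. This paper shows that the answer is $(1+o(1))\sqrt K$. More generally, the DoF are $(1+o(1))\sqrt{mK}$ when $m=o(K)$ transmitters know the channel, and $(1+o(1))\sqrt{\alpha K}$ when one transmitter has an estimate of fixed quality $\alpha>0$. In the achievable scheme, the informed transmitters replicate the encoding of the others and neutralize their interference modulo a lattice, at all users at once. The converse holds for arbitrary codes. It also gives an upper bound for every profile of estimate qualities.
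\end{abstract}

\section{Introduction}
Joint transmission lets separate base stations act as one antenna array and remove the interference between their users \cite{Gesbert}. It requires them to share the user data and the channel state information at the transmitters (CSIT). Data can be distributed ahead of time. Channel estimates expire quickly, so in practice different transmitters hold different estimates.

This situation is modeled by the broadcast channel with distributed CSIT \cite{dKG12}. There are $K$ transmitters and $K$ users. At power $P$, the estimate of transmitter $j$ has error variance $P^{-\alpha_j}$, where $1\ge\alpha_1\ge\cdots\ge\alpha_K\ge0$. The sum degrees of freedom (DoF) satisfy
\begin{equation}\label{known}
\max_{j}\{1+(j-1)\alpha_j\}\le \DoF\le 1+(K-1)\alpha_1 .
\end{equation}
The lower bound uses zero-forcing by the $j$ best transmitters and a common message \cite{dKG12,Bazco}. The upper bound pools all estimates and applies the centralized converse of \cite{AIS}; see \cite{Bazco}. For $K=2$, active-passive zero-forcing lets the better estimate determine the performance \cite{dKG12}. For general $K$, Bazco-Nogueras, de Kerret, Gesbert and Gresset \cite{Bazco}, extending \cite{dKG16}, showed that the upper bound is attained in the weak-CSIT regime $\alpha_1=\cd\cdots=\alpha_m\le 1/(1+K(K-m-1))$.

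Note that this regime shrinks as $K^{-2}$ for fixed $m$, and outside it the bounds are far apart. Suppose that $m$ transmitters have $\alpha_j=1$ and the others have $\alpha_j=0$. To our knowledge, the best known bounds are then $m+1$ and $K$. They leave open both whether the DoF grow with $K$ and whether the centralized value can be reached.

Our scheme resembles computation replication, which Li, Tao and Chen \cite{LTC} used in mobile edge computing. There, several nodes compute the same result so that they can neutralize its interference, and monomial beamforming aligns other interference. Here, the repeated computation is the encoding. A transmitter that uses no CSIT, which we call \emph{blind}, sends a function of the messages alone. An informed transmitter can therefore repeat its computation. The difficulty is that one antenna seems able to neutralize the result at only one user.

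An idealized example shows why it can do more. Take $12$ users, one informed and three blind transmitters, and four slots known in advance. Suppose that the four channel matrices are the cyclic column shifts of one $12\times4$ matrix $G$. Each user adds its four outputs. The informed transmitter occupies each column of $G$ once, and in that slot it sends minus the sum of the three blind symbols that use this column. All $12$ sums then vanish. Now suppose that, for each of the $12$ blind symbols, the coefficient toward one user has its sign reversed, with a different user for each symbol. Each user is left with its own symbol, and the DoF are $3$. With $q$ slots, the same pattern serves $q(q-1)$ users. Our scheme creates this pattern for almost every channel sequence, without knowledge of future channels.

Several ingredients come from earlier work. Monomial alignment is due to \cite{CJ}, its number-theoretic form to \cite{Motahari}, and the sign reversal to ergodic alignment \cite{Nazer}. Treating channel coefficients as formal variables that can be relabeled follows \cite{NW,SA}. Precoding modulo a lattice is classical \cite{ESZ}. Multicasting a description of past interference appears in \cite{MAT,Bazco}, and an aligned broadcast that serves many users with generic side information appears in \cite{YJ}. Our converse refines the collision estimate of \cite{AIS}, in the manner of Kaufman's proof of the projection theorem \cite{Kaufman}, and uses the lattice argument of Topkis \cite{Topkis}.

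In this work, we ask: \emph{How many DoF can a few informed transmitters obtain for a large network?} We first give a causal scheme with which $m$ transmitters of quality $\alpha$ achieve about $\sqrt{\alpha K(1+(m-1)\alpha)}$ DoF. Next, we prove an upper bound of about $\sqrt{m\alpha K}$ when the other transmitters have finite precision. For $m=o(K)$, the two agree, including the constant, if $\alpha=1$ or $m=1$. We do not determine the exact DoF at finite $K$, or the leading constant when $m\ge2$ and $\alpha<1$.

Section \ref{sec:model} formulates the problem. Section \ref{sec:main} states and proves the results, and Section \ref{sec:end} concludes.

\textbf{Notations:} $[a\!:\!b]=\{a,\ldots,b\}$, $[a]=[1\!:\!a]$, and $x^+=\max\{x,0\}$. Logarithms have base $2$. $\ZG$ denotes the Gaussian integers. Floors act on real and imaginary parts, coordinate by coordinate. For a complex vector $z$, $|z|_\infty$ is the largest absolute value of these parts, and $\tn{z}$ is the largest distance of one of them from $\mathbb Z$.

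\section{Problem Formulation}\label{sec:model}
\subsection{Network Model}
There are $K\ge2$ transmitters and $K$ users, each with one antenna. In slot $t$, user $k$ receives
\begin{equation}
Y_k(t)=\sum_{j=1}^K h_{kj}(t)X_j(t)+Z_k(t).
\end{equation}
With $\mathbf H(t)=[h_{kj}(t)]$, transmitter $j$ observes
\begin{equation}
\hat{\mathbf H}_j(t)=\mathbf H(t)+P^{-\alpha_j/2}\mathbf\Delta_j(t),\qquad 1\ge\alpha_1\ge\cdots\ge\alpha_K\ge0 .
\end{equation}
All $h_{kj}(t)$, $Z_k(t)$ and entries of $\mathbf\Delta_j(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. The users know the channel matrices.

\subsection{Transmission Procedure}
The messages $W_1,\ldots,W_K$ are independent, uniform and known to all transmitters. Over a block of $T$ slots, $X_j(t)$ is a function of the messages and of $\hat{\mathbf H}_j(1),\ldots,\hat{\mathbf H}_j(t)$. Each transmitter has average power at most $P$. User $k$ decodes $W_k$, whose rate is $R_k$. Our converse remains valid if each transmitter also knows its own future estimates and the users know all estimates.

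\subsection{Performance Metric}
\begin{definition}
Let $C_\Sigma(P)$ be the supremum of $\sum_kR_k$ over the rates achievable with vanishing error probability. The sum DoF are $\DoF=\limsup_{P\to\infty}C_\Sigma(P)/\log P$.
\end{definition}
Our lower bounds also hold for the $\liminf$. Limits in $K$ are taken after the limit in $P$.

\section{Degrees of Freedom Analysis}\label{sec:main}
\subsection{Main Results}
\begin{theorem}\label{thm:ach}
(Achievable result). Let $\alpha=\alpha_m>0$. For every integer $q\ge2$ with $qm\le K$,
\begin{equation}\label{achq}
\DoF\ge\alpha\min\Big\{\frac Kq,\;n-m\Big\},\qquad n=\min\Big\{K,\;qm+\Big\lfloor\frac{q(1-\alpha)}{\alpha}\Big\rfloor\Big\}.
\end{equation}
Consequently, with $C=1+(m-1)\alpha$,
\begin{equation}\label{achC}
\DoF\ge\sqrt{\alpha CK}-3C .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:conv}
(Converse). There is an absolute constant $c$ such that, for every profile and every $m\in[K-1]$,
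\begin{equation}\label{convb}
\DoF\le\alpha_{m+1}K+c\big(1+\sqrt{m\alpha_1K}\big).
\end{equation}
If $\alpha_{m+1}=0$, then also
\begin{equation}\label{conva}
\DoF\le\sqrt{m\alpha_1K}+c\,m^{3/5}K^{2/5}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
(Optimality). Let $\alpha_1=\cdots=\alpha_m=\alpha$ and $\alpha_{m+1}=\cdots=\alpha_K=\beta\le\alpha$.
\begin{enumerate}
\item If $\alpha=1$, $\beta=0$ and $m/K\to0$, then $\DoF=(1+o(1))\sqrt{mK}$.
\item If $m=1$, $\beta=0$, $\alpha>0$ is fixed and $K\to\infty$, then $\DoF=(1+o(1))\sqrt{\alpha K}$.
\item If $m=1$ or $\alpha=1$, then $\DoF$ is within an absolute constant factor of $1+\beta K+\sqrt{m\alpha K}$. For other $m$ and $\alpha>0$, the factor is $O(\min\{\sqrt m,1/\sqrt\alpha\})$.
\end{enumerate}
\end{corollary}
Theorem \ref{thm:ach} is proved in Section \ref{sec:ach}. Theorem \ref{thm:conv} and Corollary \ref{cor} are proved in Section \ref{sec:conv}.

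\begin{remark}
For one informed transmitter and $\beta=0$, the dependence on $\alpha$ has two regimes:
\begin{itemize}
\item For $\alpha K=O(1)$, the DoF are bounded. This range contains the weak-CSIT regime.
\item For $\alpha K\gg1$, the DoF are of order $\sqrt{\alpha K}$. They are unbounded, but they are a vanishing fraction of the centralized value.
\end{itemize}
\end{remark}
\begin{remark}
For fixed $\beta$ and $m=o(K)$, (\ref{known}) and (\ref{convb}) give $\DoF/K\to\beta$. The DoF per user of a large network are thus set by the poorly informed majority.
\end{remark}

\subsection{Achievable scheme for Theorem \ref{thm:ach}}\label{sec:ach}
Transmitters $1,\ldots,m$ are informed, transmitters $m+1,\ldots,n$ are blind, and the rest are silent. In this subsection, $\mathbf H$ denotes the first $n$ columns of the channel matrix. We need the following fact, proved in Appendix \ref{app:spread}.

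\begin{lemma}\label{lem:spread}
Let $\theta=(\theta_1,\ldots,\theta_D)$ be polynomials in several complex variables such that $1,\theta_1,\ldots,\theta_D$ are linearly independent over $\mathbb C$. For almost every value of the variables, the following holds for all sufficiently small $\rho$. If $\sigma\ge\rho^{-D-1}$ and $u\sim\mathcal{CN}(0,\sigma^2)$, then for all $v\in\mathbb C^D$,
\begin{equation}
c_1\rho^{2D}\le\mathbb P\big(\tn{\theta u-v}\le\rho\big)\le c_2\rho^{2D},
\end{equation}
where $c_1,c_2>0$ depend only on $D$.
\end{lemma}

\subsubsection{Parameters}
Fix positive integers $s$ and $F$. Let $\mathcal A=[0\!:\!s-1]^{K\times n}$ and $\mathcal A^+=[0\!:\!s]^{K\times n}$, with sizes $N_0$ and $N$. For a $K\times n$ matrix $G$ and $e\in\mathcal A^+$, write $G^e=\prod_{k,c}G_{kc}^{e_{kc}}$. Let $1_{kc}$ be the matrix with a single $1$, in position $(k,c)$. For an array $\Psi=(\Psi_c(e))_{c\in[n],e\in\mathcal A^+}$, define
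\begin{equation}
\Lambda_k\Psi(e)=\sum_{c=1}^n\Psi_c(e+1_{kc}),\qquad e\in\mathcal A .
\end{equation}
The map $\Lambda_k$ does not depend on the channel. It has integer coefficients, so it is well defined modulo $\ZG$. Put
\begin{equation}
M=qN+q+5,\qquad R=\lfloor P^{\alpha/(2M)}\rfloor,\qquad \delta=\frac1{16nR}.
\end{equation}

Transmitter $c$ sends $R^{q+1}u_c(t)$, where $|u_c(t)|\le R^{qN+3}$. This amplitude is at most $P^{\alpha/2}/R$. If $\alpha<1$, transmitter $1$ adds a common QAM symbol of spacing $P^{\alpha/2}$ and amplitude at most $\sqrt P/2$, which takes $\Omega(P^{1-\alpha})$ values. The power constraint holds for large $P$.

We use $F+1$ frames of $q$ slots and let $P\to\infty$. The constants in $O(\cdot)$ below may depend on the finitely many Gaussian variables involved, but not on $P$. Each claim then holds with probability tending to one. In particular, every user detects the common symbol and subtracts it. After scaling, user $k$ has
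\begin{equation}
y_k(t)=\sum_{c=1}^nh_{kc}(t)u_c(t)+O(R^{-q-1}).
\end{equation}
Also, an informed transmitter can evaluate any fixed channel monomial times an admissible symbol $u$ with error
\begin{equation}\label{esterr}
O(P^{-\alpha/2}R^{qN+3})=O(R^{-q-2}).
\end{equation}
We use common randomness, which can be fixed at the end for each $P$.

\subsubsection{Data transmission}
Draw a constellation $\mathcal C$ of $R^{2qN_0-1}$ independent $\mathcal{CN}(0,R^{2(qN+2)})$ points. Replace any point of modulus above $R^{qN+3}$ by $0$; the probability that there is one tends to zero.

We serve $K_0=\min\{K,q(n-m)\}$ users. Give each served user $k$ a distinct pair $(t_k,c_k)$, consisting of a slot of the frame and a blind transmitter. In each of the first $F$ frames, $u_{c_k}(t_k)\in\mathcal C$ is a data symbol for user $k$. All other blind symbols are zero.

Let $G(t)$ be $\mathbf H(t)$ with the sign of entry $(k,c_k)$ reversed for every $k$ with $t_k=t$. The \emph{signature} of a frame is
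\begin{equation}
\Psi_c(e)=\sum_{t}G(t)^e\,u_c(t),\qquad c\in[n],\ e\in\mathcal A^+,
\end{equation}
where $t$ runs over the frame. We have $h_{kc}(t)=G_{kc}(t)$ except at $(t,c)=(t_k,c_k)$. Hence, for $e\in\mathcal A$,
\begin{equation}\label{data}
\sum_tG(t)^ey_k(t)=\Lambda_k\Psi(e)+2h_{kc_k}(t_k)G(t_k)^e\,u_{c_k}(t_k)+O(R^{-q-1}).
\end{equation}
So the interference at every user is a fixed function of one array $\Psi$.

\subsubsection{Replication and neutralization}
Assign column $c=pm+i$, with $p\in[0\!:\!q-1]$ and $i\in[m]$, to transmitter $i$. Assign the columns $c>qm$ to transmitter $1$. The owner of column $c$ knows $u_c(t)$: for $c\le m$ it is its own input, and for $c>m$ it replicates the encoding of the blind transmitter. By (\ref{esterr}), it obtains an estimate $\hat\Psi_c$ of $\Psi_c$ with error $O(R^{-q-2})$.

In slot $\tau\in[0\!:\!q-1]$ of the \emph{next} frame, we convey $R^\tau\Lambda_k\hat\Psi$ modulo $\ZG$ to every user $k$. The blind transmitters keep sending new data in this slot. We omit its time index.

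For $p\in[0\!:\!q-1]$, let $\pi_p$ be the permutation of $[n]$ that shifts $[qm]$ cyclically by $-pm$ and fixes the other indices. Let $G_p$ be the matrix whose column $c$ is column $\pi_p(c)$ of the current $\mathbf H$. With public i.i.d.\ $\gamma_p\sim\mathcal{CN}(0,1)$, define
\begin{equation}
\Phi_c(e)=\sum_{p=0}^{q-1}\gamma_pG_p^e\,u_{\pi_p(c)} .
\end{equation}
For each $p$, the noiseless output of user $k$ equals $\sum_c(G_p)_{kc}u_{\pi_p(c)}$. Therefore
\begin{equation}\label{control}
\Big(\sum_p\gamma_pG_p^e\Big)y_k=\Lambda_k\Phi(e)+O(R^{-q-1}),\qquad e\in\mathcal A.
\end{equation}

For $c=pm+i$, the only informed symbol in $\Phi_c(e)$ is $u_i$, and its coefficient is $\gamma_pG_p^e$. The other symbols are blind, so transmitter $i$ knows them. The $qN$ coefficients $\gamma_pG_p^e$ are distinct nonconstant monomials in $(\gamma,\mathbf H)$. Apply Lemma \ref{lem:spread} with $D=qN$, $\rho=\delta$ and $\sigma=R^{qN+2}$. Since $c_1\delta^{2qN}>e^{-R^2}$ for large $R$, there is a value $u_i$ with $|u_i|\le R\sigma$ and
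\begin{equation}\label{target}
\tn{\Phi_c(e)-R^\tau\hat\Psi_c(e)}\le\delta\qquad\text{for all } c\in\{i,m+i,\ldots,(q-1)m+i\},\ e\in\mathcal A^+ .
\end{equation}
Transmitter $i$ evaluates $\Phi$ with its own estimate and picks an admissible $u_i$ that meets (\ref{target}) with $2\delta$. If there is none, or in the first frame, it sends $0$. By (\ref{esterr}), such a $u_i$ exists, and it meets (\ref{target}) with $3\delta$ for the true channel. The informed transmitters need not agree on an estimate.

For $c>qm$, $\Phi_c(e)$ involves only the blind symbol $u_c$. Transmitter $1$ estimates $R^\tau\hat\Psi_c(e)-\Phi_c(e)$ modulo $\ZG$, rounds it to a grid of step $\delta$, and puts it in the common symbol. This takes
\begin{equation}
(16nR)^{2(n-qm)N}=O\big(P^{(1-\alpha)qN/M}\big)
\end{equation}
values, which fit because $qN<M$. If $\alpha=1$, there are no such columns. Each user adds these corrections to (\ref{control}) and obtains $R^\tau\Lambda_k\hat\Psi(e)$ modulo $\ZG$, with error at most $4n\delta=1/(4R)$.

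\subsubsection{Decoding}
Suppose that two candidates for $\Lambda_k\hat\Psi(e)$ agree with all $q$ observations. Their difference $w$ satisfies $\tn{R^\tau w}\le1/(2R)$ for $\tau\in[0\!:\!q-1]$. If $\tn w\le R^{-\tau}/2$, then $\tn{R^\tau w}=R^\tau\tn w$, and so $\tn w\le R^{-\tau-1}/2$. By induction, $\tn w\le R^{-q}/2$.

User $k$ subtracts a candidate from (\ref{data}). It is left with $\theta u$ modulo $\ZG$, with error at most $R^{-q}$. Here $u$ is its data symbol and $\theta=(2h_{kc_k}(t_k)G(t_k)^e)_{e\in\mathcal A}$. Another point $u'\in\mathcal C$ is consistent with this observation only if $\tn{\theta(u-u')}\le2R^{-q}$. By Lemma \ref{lem:spread} with $D=N_0$, such a point exists with probability $O(|\mathcal C|R^{-2qN_0})=O(1/R)$.

Thus all data symbols are recovered with probability tending to one. Repeat the $F+1$ frames independently and give each user an outer random code. By Fano's inequality,
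\begin{equation}
\DoF\ge\frac{F}{F+1}\cdot\frac{K_0}{q}\cdot\frac{\alpha(2qN_0-1)}{2M}.
\end{equation}
Letting $s,F\to\infty$ gives $\alpha K_0/q$, which is (\ref{achq}).

For (\ref{achC}), put $\mu=C/\alpha\ge m$. The claim is trivial if $K<9\mu$. Otherwise take $q=\lceil\sqrt{K/\mu}\rceil+2$. Then $qm\le\sqrt{K\mu}+3\mu\le K$, and
\begin{equation}
n-m\ge\min\{K-m,\;q\mu-1-m\}\ge K/q\ge\sqrt{K\mu}-3\mu .
\end{equation}
Multiplying by $\alpha$ proves (\ref{achC}).

\subsection{Proof of Converse for Theorem \ref{thm:conv} and Corollary \ref{cor}}\label{sec:conv}
We reveal to the users the coarse part of the poorly informed inputs. The part left hidden is so rich that many users see almost independent interference. The informed transmitters must then divide their $m$ DoF among these users.

\subsubsection{Conventions}
Put $\alpha=\alpha_1$ and $\beta=\alpha_{m+1}$. By (\ref{known}), we may assume $\alpha>0$. Let $\lambda=\lceil\frac12\log P\rceil$. All entropies are conditioned on all channels and estimates, and are divided by $2T\lambda$. We write $x\lesssim y$ if $x\le y+o(1)$ as $P\to\infty$, uniformly over codes. The $o(1)$ term may depend on $K$ and on the fixed integers chosen below.

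Let $B$ be the floor of the input sequences of transmitters $1,\ldots,m$. The power constraint gives $H(B)\lesssim m$. Let $X(t)$ be the vector of the other inputs, $g_k(t)$ their channel to user $k$, and $V_k(t)=g_k(t)^{T}X(t)$.

A \emph{level} is any function $\ell$ of the messages, channels and estimates with values in $[0\!:\!\lambda]^T$. Levels are compared slot by slot. Write
\begin{equation}
[X]_\ell=\Big(\ell,\big(\lfloor2^{-\ell(t)}X(t)\rfloor\big)_{t\in[T]}\Big),\qquad \av\ell=\frac1{T\lambda}\,\mathbb E\sum_{t}\ell(t),
\end{equation}
and define $[V_k]_\ell$ in the same way. Since $H(\ell)\le\log(\lambda+1)/(2\lambda)$, any bounded number of levels can be revealed at cost $o(1)$. The power constraint gives $H([X]_\lambda)\lesssim0$. For $b\le\ell$, the pair $([X]_b,\ell)$ determines $[X]_\ell$, and likewise for $V_k$. Counting cells gives
\begin{equation}\label{count}
H([V_k]_b\mid[X]_\ell)\lesssim\av{\ell-b},\qquad H([V_k]_b\mid[V_k]_\ell)\lesssim\av{\ell-b}.
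\end{equation}

Let $d_k=R_k/\log P$. The output $Y_k$ differs from a function of $(B,[V_k]_0)$ and the channel by a term of bounded variance that includes the independent noise $Z_k$. Hence $I(W_k;Y_k\mid B,[V_k]_0)\lesssim0$. By Fano's inequality and the independence of the messages, for all $S'\not\ni k$,
\begin{equation}\label{fano}
d_k\lesssim I(W_k;B,[V_k]_0\mid W_{S'}).
\end{equation}

\subsubsection{Two lemmas}
Let $\mathcal E_\alpha$ denote all estimates, and $\mathcal E_\beta$ the estimates of transmitters $m+1,\ldots,K$. When $\alpha=\beta$, the two symbols still name these two collections. For $\omega\in\{\alpha,\beta\}$, the channel coefficients are conditionally independent Gaussians given $\mathcal E_\omega$, with variance at least $P^{-\omega}/(K+1)$.

Call a discrete variable \emph{$\omega$-admissible} if it has the form $(\vartheta,f_\vartheta(W,\mathcal E_\omega))$. Here $W$ is the tuple of all messages, $\vartheta$ is a bounded list of levels, and the $f_\vartheta$ are fixed functions. For example, $(W_S,[X]_\ell)$ is $\beta$-admissible for every level $\ell$, and $B$ is $\alpha$-admissible.

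\begin{lemma}\label{lem:proj}
Let $b\le\ell'$ be levels, let $A$ be $\omega$-admissible and contain $[X]_{\ell'}$, and let $\mathcal T$ be a set of $j$ users. There is a level $\ell$ with $b\le\ell\le\ell'$ such that
\begin{equation}
H\big(([V_k]_b)_{k\in\mathcal T}\mid A\big)\gtrsim H([X]_\ell\mid A)+j\av{(\ell-b-\omega\lambda)^+}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:nest}
Fix integers $r\ge2$ and $J\ge1$. There are levels $\ell_{S,j}$, for $S\subseteq[K]$ and $j\in[0\!:\!J]$, that are nonincreasing in $S$ and in $j$ and have the following properties, where $b_S=(\ell_{S,0}-\lceil\alpha\lambda\rceil)^+$.
\begin{enumerate}
\item $\ell_{S,0}$ minimizes $H([X]_\ell\mid B,W_S)+r\av\ell$ over all levels, up to $o(1)$.
\item For $j\ge1$, $\ell_{S,j}$ minimizes $H([X]_\ell\mid W_S)+j\av\ell$ over $b_S\le\ell\le\ell_{S,0}$, up to $o(1)$.
\end{enumerate}
\end{lemma}
The proofs are in Appendices \ref{app:proj} and \ref{app:nest}. For a given $S$, abbreviate $\ell_j=\ell_{S,j}$, $b=b_S$, $Q_j=[X]_{\ell_j}$, $U_k=[V_k]_b$ and $\Gamma=(B,Q_0,W_S)$. Comparing each minimizer with a finer level gives
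\begin{align}
H([X]_\ell\mid\Gamma)&\gtrsim r\av{\ell_0-\ell}&&\text{for }\ell\le\ell_0,\label{rich0}\\
H([X]_\ell\mid Q_j,W_S)&\gtrsim j\av{\ell_j-\ell}&&\text{for }b\le\ell\le\ell_j.\label{richj}
\end{align}
Comparing $\ell_0$ with $\lambda$, and $\ell_i$ with $\ell_{i-1}$, gives
\begin{equation}\label{cost}
H(B,Q_j\mid W_S)\lesssim m+r+\sum_{i=1}^ji\,x_i,\qquad x_i=\av{\ell_{i-1}-\ell_i}\ge0,\qquad\sum_{i=1}^Jx_i\lesssim\alpha .
\end{equation}
We measure how far the signal of user $k$ is from uniform, above and below level $b$, by
\begin{equation}
\kappa_{k,j}=\av{\ell_j-b}-H(U_k\mid B,Q_j,W_S),\qquad \nu_k=\av b-H([V_k]_0\mid U_k,\Gamma).
\end{equation}

\subsubsection{The signal above level $b$}
Let $k_1,\ldots,k_J$ be distinct users. Apply Lemma \ref{lem:proj} with $\omega=\beta$ and $A=(Q_j,W_S)$, and then use (\ref{richj}). This gives
\begin{equation}\label{unif}
H(U_{k_1},\ldots,U_{k_j}\mid Q_j,W_S)\gtrsim j\av{\ell_j-b}-j\beta .
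\end{equation}
Conditioning on $B$ costs at most $m$. Taking $j=J$, we obtain
\begin{equation}\label{kappab}
\sum_{i=1}^J\kappa_{k_i,J}\lesssim m+J\beta .
\end{equation}

Now let $\beta=0$, and write $U_{<j}=(U_{k_1},\ldots,U_{k_{j-1}})$. By (\ref{unif}) and (\ref{count}), $H(U_{k_j}\mid U_{<j},Q_j,W_S)\gtrsim\av{\ell_j-b}$. Therefore
\begin{equation}
\kappa_{k_j,j}\lesssim I(B;U_{k_j}\mid U_{<j},Q_j,W_S)=H(B\mid U_{<j},Q_j,W_S)-H(B\mid U_{<j+1},Q_j,W_S).
\end{equation}
Since $Q_{j+1}$ refines $Q_j$, the sum over $j$ telescopes:
\begin{equation}\label{kappaa}
\sum_{j=1}^J\kappa_{k_j,j}\lesssim m\qquad(\beta=0).
\end{equation}

\subsubsection{The signal below level $b$}
Let $\hat g_k=\mathbb E[g_k\mid\mathcal E_\alpha]$ and $\hat U_k=[\hat g_k^TX]_b$. The entries of $g_k-\hat g_k$ have variance at most $P^{-\alpha}$, and $Q_0$ locates $X(t)$ to within $2^{b(t)+\lceil\alpha\lambda\rceil}$. So, given $Q_0$, each of $U_k$ and $\hat U_k$ determines the other up to entropy $o(1)$.

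The variable $(\hat U_k,\Gamma)$ is $\alpha$-admissible. Apply Lemma \ref{lem:proj} to $[V_k]_0$ with this variable. We get a level $\ell^{(k)}\le\ell_0$ such that, with $D_k=[X]_{\ell^{(k)}}$ and $\xi_k=\av{\ell_0-\ell^{(k)}}\le1$,
\begin{equation}
H([V_k]_0\mid U_k,\Gamma)\gtrsim H(D_k\mid U_k,\Gamma)+\av b-\xi_k .
\end{equation}
The left side is $\lesssim\av b$ by (\ref{count}). It follows that $\nu_k\lesssim\xi_k$ and $H(D_k\mid U_k,\Gamma)\lesssim\xi_k$. By (\ref{rich0}),
\begin{equation}
r\xi_k\lesssim H(D_k\mid\Gamma)\lesssim I(D_k;U_k\mid\Gamma)+\xi_k .
\end{equation}
Since $H(U_k\mid\Gamma)\lesssim\av{\ell_0-b}\lesssim\alpha$, we conclude that $H(D_k\mid\Gamma)\lesssim2$ and
\begin{equation}\label{nub}
(r-1)\nu_k\lesssim I(D_k;U_k\mid\Gamma)\lesssim\alpha .
\end{equation}

For $\beta=0$ we need a better bound. Let $\mathcal T$ be a set of $a\le r$ users. Apply Lemma \ref{lem:proj} to $U_{\mathcal T}$ with the $\beta$-admissible variable $A=(Q_0,D_{\mathcal T},W_S)$. Let $\ell$ be the resulting level and $x=\av{\ell_0-\ell}$. By (\ref{rich0}) and $H(D_{\mathcal T}\mid\Gamma)\lesssim2a$,
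\begin{equation}
H([X]_\ell\mid A)\gtrsim(rx-2a)^+\ge ax-2a^2/r .
\end{equation}
Hence $H(U_{\mathcal T}\mid A,B)\gtrsim a\av{\ell_0-b}-2a^2/r-m$. The left side is at most $\sum_{k\in\mathcal T}H(U_k\mid D_k,\Gamma)$. Therefore $\sum_{k\in\mathcal T}I(D_k;U_k\mid\Gamma)\lesssim2a^2/r+m$, and (\ref{nub}) gives
\begin{equation}\label{nua}
\frac1a\sum_{k\in\mathcal T}\nu_k\lesssim\frac{2a/r+m/a}{r-1}\qquad(\beta=0).
\end{equation}

\subsubsection{The rate of one user}
Let $k\in S$ and $S'=S\setminus\{k\}$. Mark the objects attached to $S'$ with a prime. By Lemma \ref{lem:nest}, $Q_j$ refines $Q'_j$ and $U_k$ refines $U'_k$. From (\ref{fano}), for every $j\in[J]$,
\begin{align}
d_k&\lesssim I(W_k;B,Q'_0,U'_k\mid W_{S'})+I(W_k;[V_k]_0\mid U'_k,B,Q'_0,W_{S'})\nonumber\\
&\lesssim I(W_k;B,Q'_j\mid W_{S'})+I(W_k;U'_k\mid B,Q'_j,W_{S'})+\av{b'}-(\av b-\nu_k).
\end{align}
For the middle term, (\ref{count}) gives $H(U'_k\mid Q'_j)\lesssim\av{\ell'_j-b'}$ and
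\begin{equation}
H(U'_k\mid B,Q'_j,W_S)\gtrsim H(U_k\mid B,Q_j,W_S)-\av{b'-b}=\av{\ell_j-b'}-\kappa_{k,j}.
\end{equation}
Thus
\begin{equation}\label{one}
d_k\lesssim I(W_k;B,Q'_j\mid W_{S'})+\av{\ell'_j-\ell_j}+\av{b'-b}+\kappa_{k,j}+\nu_k .
\end{equation}

\subsubsection{Averaging}
Let $L\ge1$ satisfy $K'=K-J-L>0$. Choose $|S|$ uniformly in $[J\!:\!J+L-1]$, then $S$ uniformly of that size, and then $k$ uniformly in $S$. Given $S'$, the user $k$ is uniform outside $S'$. The messages are independent, so
\begin{equation}
\sum_{k\notin S'}I(W_k;B,Q'_j\mid W_{S'})\le H(B,Q'_j\mid W_{S'}).
\end{equation}
The first term of (\ref{one}) therefore averages to at most $\mathbb E\,H(B,Q'_j\mid W_{S'})/K'$. The second and third terms telescope in $|S|$, and each averages to at most $1/L$.

For general $\beta$, take $j=J$ and use (\ref{cost}), (\ref{kappab}) and (\ref{nub}):
\begin{equation}\label{finalb}
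\DoF\le\frac K{K'}(m+r+\alpha J)+\frac{2K}L+\frac{mK}J+\beta K+\frac{\alpha K}{r-1}.
\end{equation}
For $\beta=0$, average also over $j\in[J]$. In (\ref{cost}) we have
\begin{equation}
\sum_{j=1}^J\sum_{i=1}^ji\,x_i=\sum_{i=1}^Ji(J+1-i)x_i\lesssim\frac{\alpha(J+1)^2}4 .
\end{equation}
Apply (\ref{kappaa}) and (\ref{nua}) to uniformly chosen users of $S$. For $a\le\min\{r,J\}$, this gives
\begin{equation}\label{finala}
\DoF\le\frac K{K'}\Big(m+r+\frac{\alpha J}4+1\Big)+\frac{2K}L+\frac{mK}J+K\,\frac{2a/r+m/a}{r-1}.
\end{equation}

From here on, the constants in $O(\cdot)$ are absolute. Take $J=\lceil2\sqrt{mK/\alpha}\rceil$. If $J>K/4$, then $\alpha K<144m$, and both claims follow from (\ref{known}). So assume $J\le K/4$, which implies $m\le\sqrt{m\alpha K}$. Then (\ref{finalb}) with $r=\lceil\sqrt{\alpha K}\rceil+1$ and $L=\lfloor K/4\rfloor$ proves (\ref{convb}).

For (\ref{conva}), put $z=m^{3/5}K^{2/5}$ and take $r=\lceil z\rceil$, $a=\lceil\sqrt{mr}\rceil$ and $L=\lceil K/z\rceil$. Then $m\le a\le r\le J$. If $L>K/4$, then $K=O(1)$ and the claim is trivial. Otherwise $K/K'\le1+2(J+L)/K\le2$. The main terms of (\ref{finala}) satisfy
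\begin{equation}
\frac{\alpha J}4+\frac{mK}J\le\sqrt{m\alpha K}+1 .
\end{equation}
The remaining terms are
\begin{equation}
O\Big(m+r+\frac{\alpha J(J+L)}K+\frac KL+\frac{K\sqrt m}{r^{3/2}}\Big)=O(z).
\end{equation}
This proves Theorem \ref{thm:conv}.

\subsubsection{Optimality}
In parts 1 and 2 of Corollary \ref{cor}, we have $C=m$, and both $m$ and $m^{3/5}K^{2/5}$ are $o(\sqrt{m\alpha K})$. So (\ref{achC}) and (\ref{conva}) match. For part 3, (\ref{known}) gives $\DoF\ge1+(K-1)\beta$ and $\DoF\ge C$. The latter and (\ref{achC}) give $\DoF\ge\sqrt{\alpha CK}/4$. Since $C\ge\max\{1,m\alpha\}$, comparison with (\ref{convb}) completes the proof.

\subsection{Numerical Example}
Table \ref{tab} evaluates (\ref{achq}) at the best $q$. For $\alpha=1$, the earlier lower bound is $m+1$ for all these $K$. The values in parentheses are the leading term $\sqrt{m\alpha K}$, which is not itself a bound at finite $K$.
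\begin{table}[h]
\centering
\caption{Achievable sum DoF when $K-m$ transmitters are blind}\label{tab}
\begin{tabular}{c|ccc}
\hline
 & $K=12$ & $K=30$ & $K=110$\\ \hline
$m=1$, $\alpha=1$ & 3 (3.46) & 5 (5.48) & 10 (10.49)\\
$m=2$, $\alpha=1$ & 4 (4.90) & 6 (7.75) & 13.75 (14.83)\\
$m=1$, $\alpha=1/2$ & 2 (2.45) & 3.5 (3.87) & 6.875 (7.42)\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:end}
We determined the leading term of the DoF of the distributed broadcast channel in two basic cases. It is $\sqrt{mK}$ with $m=o(K)$ perfectly informed transmitters, and $\sqrt{\alpha K}$ with one transmitter of quality $\alpha$. By replicating the encoding of the blind transmitters, one informed transmitter makes about $\sqrt K$ of them useful. No code does better to first order, so the centralized bound is far from tight in large networks.

The exact DoF at finite $K$ remain open. So do the leading constant for several imperfectly informed transmitters and the order for profiles with many distinct qualities. Like other uses of real alignment, our scheme needs very high power and global channel knowledge at the users.

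\appendices
\section{Proof of Lemma \ref{lem:spread}}\label{app:spread}
We use a theorem of Kleinbock \cite{Kleinbock}, in the form recalled in \cite{MN}. Let $f_1,\ldots,f_I$ be analytic on a connected open subset of $\mathbb C^d$, with $1,f_1,\ldots,f_I$ linearly independent over $\mathbb R$. Then for almost every point and every $\epsilon>0$, the inequality
\begin{equation}
\Big|a_0+\sum_{i=1}^Ia_if_i\Big|\le\Big(\max_{i\ge1}|a_i|\Big)^{-(I-1)/2-\epsilon}
\end{equation}
has only finitely many integer solutions with $(a_1,\ldots,a_I)\ne0$.

Apply this to the $2D$ functions $\theta_d$ and $\mathrm i\theta_d$. Almost every point is also not a zero of any of the countably many nonzero polynomials $a^T\theta$ with $a\in\ZG^D$. Hence, for almost every point, there is $c_0>0$ with $|a^T\theta|\ge c_0|a|^{-D}$ for all nonzero $a\in\ZG^D$.

Let $\psi\ge0$ be a smooth, compactly supported function on $\mathbb C^D$. Let $\psi_\rho$ be the periodization of $\psi((\cdot-v)/\rho)$ modulo $\ZG^D$. The characters of this torus are $w\mapsto\exp(2\pi\mathrm i\,\mathrm{Re}(a^Tw))$. At $w=\theta u$, such a character has mean $\exp(-\pi^2\sigma^2|a^T\theta|^2)$. Expanding $\psi_\rho$ in characters gives
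\begin{equation}
\Big|\rho^{-2D}\,\mathbb E\psi_\rho(\theta u)-\int\psi\Big|\le\sum_{a\ne0}|\hat\psi(\rho a)|\exp(-\pi^2\sigma^2|a^T\theta|^2).
\end{equation}
For $|a|\le\rho^{-1-1/(2D)}$, the exponential is at most $\exp(-\pi^2c_0^2/\rho)$, and there are polynomially many such terms. The other terms sum to $o(1)$, because $\hat\psi$ decays faster than any power. So the right side tends to zero, uniformly in $v$ and $\sigma$. Choosing $\psi$ below and above the indicator of $\{|w|_\infty\le1\}$ proves the lemma.

\section{Proof of Lemma \ref{lem:proj}}\label{app:proj}
We may include $b$ and $\ell'$ in the list $\vartheta$. Fix $\mathcal E_\omega$, a message tuple $w$, and a deterministic value of $\vartheta$. Let $W'$ be an independent message tuple, with inputs $X'$ and signals $V'_k$. Define, with probabilities over $W'$ only,
\begin{align}
p(\vartheta)&=\mathbb P\big(f_\vartheta(W')=f_\vartheta(w),\ [V'_k]_b=[V_k]_b\ \ \forall k\in\mathcal T\big),\\
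\pi(\vartheta,\ell)&=\mathbb P\big(f_\vartheta(W')=f_\vartheta(w),\ |X'(t)-X(t)|_\infty\le2^{\ell(t)}\ \ \forall t\big).
\end{align}
Only $p(\vartheta)$ depends on the remaining randomness of the channel.

Take any $w'$ with $f_\vartheta(w')=f_\vartheta(w)$. Let $\ell(t)$ be the least integer that is at least $b(t)$ and satisfies $|X'(t)-X(t)|_\infty\le2^{\ell(t)}$. Then $\ell\le\ell'$, because $A$ contains $[X]_{\ell'}$. If $\ell(t)>b(t)$, then $V'_k(t)-V_k(t)$ is Gaussian with variance at least $4^{\ell(t)-1}P^{-\omega}/(K+1)$. In all cases, the two signals share a cell of side $2^{b(t)}$ with probability at most $c_K4^{-(\ell(t)-b(t)-\omega\lambda)^+}$, where $c_K\ge1$ depends only on $K$. These events are independent over $k$ and $t$. Averaging over the channel gives
\begin{equation}
\mathbb E\,p(\vartheta)\le c_K^{jT}(\lambda+1)^T\,\bar\pi(\vartheta),\qquad
\bar\pi(\vartheta)=\max_{b\le\ell\le\ell'}\pi(\vartheta,\ell)\,4^{-j\sum_t(\ell(t)-b(t)-\omega\lambda)^+}.
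\end{equation}
There are $(\lambda+1)^{O(T)}$ values of $\vartheta$. Hence $\mathbb E\sum_\vartheta p(\vartheta)/\bar\pi(\vartheta)\le2^{O(T\log(\lambda+1))}$.

Now take $w=W$, let $\vartheta$ be the actual random list, and let $\ell$ be the corresponding maximizer. By Jensen's inequality,
\begin{equation}\label{jensen}
\frac{\mathbb E[-\log p(\vartheta)]}{2T\lambda}\gtrsim\frac{\mathbb E[-\log\pi(\vartheta,\ell)]}{2T\lambda}+j\av{(\ell-b-\omega\lambda)^+}.
\end{equation}
Given the channels and estimates, the observed value of $(A,([V_k]_b)_{k\in\mathcal T})$ has probability at most $p(\vartheta)$. So the left side of (\ref{jensen}) is at most the entropy of this pair.

Next, $\pi(\vartheta,\ell)$ is at most the probability that $f_\vartheta(W')$ takes the observed value and the level-$\ell$ cell of $X'$ equals or touches the observed cell. This probability is a function of the value of $(A,[X]_\ell)$. Its sum over all such values is at most $9^{KT}(\lambda+1)^{O(T)}$. By Gibbs' inequality, the first term on the right of (\ref{jensen}) is $\gtrsim H(A,[X]_\ell)$. Subtracting $H(A)$ proves the lemma.

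\section{Proof of Lemma \ref{lem:nest}}\label{app:nest}
Consider two objectives
\begin{equation}
\phi(\ell)=H([X]_\ell\mid A)+j\av\ell,\qquad\phi'(\ell)=H([X]_\ell\mid A')+j'\av\ell,
\end{equation}
where $A$ determines $A'$ and $j\ge j'$. Minimize each over an interval of levels, and suppose that each endpoint for $\phi$ is at most the corresponding endpoint for $\phi'$. Let $\ell$ and $\ell'$ be minimizers up to $o(1)$. Their slotwise minimum $\ell\wedge\ell'$ is feasible for $\phi$, and their maximum $\ell\vee\ell'$ is feasible for $\phi'$. Moreover,
\begin{align}
\phi(\ell\wedge\ell')-\phi(\ell)&\lesssim H([X]_{\ell'}\mid[X]_\ell,A)-j\av{(\ell-\ell')^+}\nonumber\\
&\lesssim H([X]_{\ell'}\mid[X]_{\ell\vee\ell'},A')-j'\av{(\ell-\ell')^+}\nonumber\\
&\lesssim\phi'(\ell')-\phi'(\ell\vee\ell')\lesssim0 .
\end{align}
So $\ell\wedge\ell'$ also minimizes $\phi$ up to $o(1)$.

Choose a minimizer of the first problem for each $S$. One exists because there are finitely many choices for each realization of the channels and estimates. Let $\ell_{S,0}$ be the slotwise minimum of the chosen levels over all $S'\subseteq S$. A bounded number of applications of the argument above proves part 1. Both $\ell_{S,0}$ and $b_S$ are nonincreasing in $S$.

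Next, choose a minimizer of the second problem for each $S$ and $j\ge1$. Let $\ell_{S,j}$ be the slotwise minimum of the chosen levels over all $S'\subseteq S$ and $j'\in[j]$. The same argument proves part 2.

\end{document}
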